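\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

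\begin{document}

\title{Optimal Gaussian upper bounds for heat kernels on graphs with unbounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Sobolev or Faber--Krahn inequality of dimension $n$ on one intrinsic ball about each of two vertices implies a pointwise Gaussian upper bound for the heat kernel between them. Volume doubling is not assumed, and the error terms of earlier results, which involve the vertex degree or the measure, are absent. The exponent of the polynomial correction drops from $n/2$ to the optimal value $(n-1)/2$. The radii have to exceed $\lfloor n/4\rfloor+1$ times the jump size. This threshold is exact, and below it we determine the optimal power of the error. We also obtain a characterization of large-scale Sobolev inequalities without loss of dimension, and an additional decaying factor in the Davies--Gaffney--Grigor'yan lemma.
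\end{abstract}

\section{Introduction}

On Riemannian manifolds, Gaussian upper heat kernel bounds together with volume doubling are equivalent to scale-invariant Sobolev or Faber--Krahn inequalities. This is due to Saloff-Coste and Grigor'yan, \cite{SC92,Gri94}, and builds on work of Varopoulos and Davies, \cite{Var85,Dav87}. If the exact Gaussian $\e^{-r^2/4t}$ is used, a polynomial correction is needed. Sikora, \cite{Sik96}, proved that $(1+r^2/t)^{(n-1)/2}$ suffices in dimension $n$, and antipodal points on the sphere show that this is best possible, \cite{Mol75}.

For continuous-time heat kernels on graphs, the correct Gaussian was identified by Davies and Pang, \cite{Dav93,Pan93}. The normalized Laplacian is treated in \cite{Del99,BC16}, and unbounded Laplacians in \cite{Fol11,ADS16,BHY17}. Keller and Rose, \cite{KR22}, derived bounds with the exact Gaussian from Sobolev inequalities and volume doubling on large intrinsic balls. Their estimate contains error terms built from means of the vertex degree and of the inverse measure. In \cite{KR24,Ros24} the doubling hypothesis was removed, and the errors were reduced to powers of the degrees of the two vertices. The exponents of these powers tend to zero in time but stay positive, so the bounds are not uniform on a graph of unbounded degree. Most recently, Rose, \cite{Ros26}, avoided the degree by estimating space-time averages of the semigroup in place of the heat kernel.

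In this article we prove that the pointwise bound holds with no error term. At the same time we lower the exponent $n/2$ of the polynomial correction in \cite{KR22,KR24,Ros24,Ros26} to Sikora's exponent $(n-1)/2$. Examples show that neither this exponent nor our range of radii can be improved.

\subsection{The set-up}

We work in the setting of \cite{KR22}; see \cite{KLW21} for background. Let $b$ be a connected, locally finite graph over a countable measure space $(X,m)$. Thus $m\colon X\to(0,\infty)$, and $b\colon X\times X\to[0,\infty)$ is symmetric and vanishes on the diagonal. Write $\nabla_{xy}f=f(x)-f(y)$ and
\[
\Delta f(x)=\frac1{m(x)}\sum_{y}b(x,y)\nabla_{xy}f,\qquad
\cE(f)=\frac12\sum_{x,y}b(x,y)|\nabla_{xy}f|^2 .
\]
The weighted degree is $\Deg(x)=\sum_yb(x,y)/m(x)$, and $\|\cdot\|_p$ is the norm of $\ell^p(X,m)$. The Friedrichs extension of $\Delta$ from the finitely supported functions is again called $\Delta$. Put $\Lambda=\inf\spec(\Delta)$ and $P_t=\e^{-t\Delta}$. The heat kernel is defined by $P_tf(x)=\sum_ym(y)p_t(x,y)f(y)$.

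We fix an \emph{intrinsic metric}, that is, a pseudo-metric $\rho$ with
\[
\sum_yb(x,y)\rho(x,y)^2\le m(x),\qquad x\in X .
\]
Its \emph{jump size} is $S=\sup\{\rho(x,y)\colon b(x,y)>0\}$, and its closed balls are $B(R)=B_x(R)$.

\begin{assumption}
All balls are finite sets and $0<S<\infty$.
\end{assumption}

For $U\subset X$ let $U^\circ$ consist of the vertices of $U$ all of whose neighbors lie in $U$. Then $B(R-S)\subset B(R)^\circ$.

\begin{definition}
Let $x\in X$ and $R,n,d>0$.
\begin{enumerate}[(i)]
\item For $n>2$, the \emph{Sobolev inequality} $S(n,R)$ holds in $x$ with constant $C_S$ if all $u$ supported in $B(R)^\circ$ satisfy
\[
m(B(R))^{\frac2n}\|u\|_{\frac{2n}{n-2}}^2\le C_S\big(R^2\cE(u)+\|u\|_2^2\big).
\]
\item The \emph{Faber--Krahn inequality} $FK(n,R)$ holds in $x$ with constant $C_F$ if all $u$ supported in $B(R)^\circ$ satisfy
\[
\|u\|_2^2\le C_F\left(\frac{m(\supp u)}{m(B(R))}\right)^{\frac2n}\big(R^2\cE(u)+\|u\|_2^2\big).
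\]
\item \emph{Volume doubling} $V(d,R_1,R_2)$ holds in $x$ with constant $C_D$ if
\[
m(B(r_2))\le C_D(r_2/r_1)^dm(B(r_1)),\qquad R_1\le r_1\le r_2\le R_2 .
\]
\end{enumerate}
\end{definition}

Up to a factor $2$ in the constant, (i) is the hypothesis of \cite{KR22}. The Faber--Krahn inequalities of \cite{Ros24,Ros26} imply (ii).

\begin{remark}\label{rem:SFK}
For $n>2$, (i) and (ii) are equivalent. H\"older's inequality gives (ii) with $C_F=C_S$. The converse is the truncation argument of \cite{BCLS95}, which we recall. Let $s=2n/(n-2)$ and $Q=R^2\cE+\|\cdot\|_2^2$. For $i\in\ZZ$ put $u_i=(|u|-2^i)_+\wedge2^i$ and $a_i=m(\{|u|>2^i\})$. Then $\sum_iQ(u_i)\le Q(u)$, and (ii) gives $4^ia_{i+1}\le C_F(a_i/m(B(R)))^{2/n}Q(u_i)$. Multiplying by $2^{i(s-2)}=2^{2is/n}$ and summing, we see that $\Sigma=\sum_i2^{is}a_i$ satisfies $2^{-s}\Sigma\le C_F(\Sigma/m(B(R)))^{2/n}Q(u)$. Since $\|u\|_s^s\le2^s\Sigma$, we get (i) with $C_S=2^{s+2}C_F$.
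\end{remark}

\subsection{Special cases and optimality of the main result}

The main result, Theorem~\ref{thm:main}, holds for all $t>0$ and uses a single ball about each of the two vertices. Here we state its principal consequences and compare them with earlier work. For $r\ge0$ and $t>0$, Davies' function and the base of the polynomial correction are
\begin{align*}
\zeta_S(r,t)&=\frac1{S^2}\left(rS\arsinh\Big(\frac{rS}t\Big)+t-\sqrt{t^2+r^2S^2}\right),\\
\Theta_S(r,t)&=1\vee\frac1{S^2}\left(\sqrt{t^2+r^2S^2}-t\right).
\end{align*}
Further, we set
\[
k_n=\lfloor n/4\rfloor+1 .
\]

\begin{theorem}[Gaussian upper bound]\label{thm:gauss}
Let $n,\varepsilon>0$ and $(1+\varepsilon)k_nS\le R_1\le R_2\le\infty$. Assume that $FK(n,R)$ holds in $x$ and $y$ with constant $C_F$ for all finite $R\in[R_1,R_2]$. Then, for $t\ge R_1^2$ and $\Theta=\Theta_S(\rho(x,y),t)$,
\[
p_t(x,y)\le C\,\frac{\Theta^{\frac{n-1}2}}{\sqrt{m(B_x(\sqrt t\wedge R_2))\,m(B_y(\sqrt t\wedge R_2))}}\;\e^{-\Lambda t-\zeta_S(\rho(x,y),t)},
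\]
where $C$ depends only on $n$, $\varepsilon$ and $C_F$. With $D=\Deg(x)\vee\Deg(y)$, the numerator can be replaced by the smaller quantity $\Theta^{-1/2}\,(1\vee(\Theta\wedge tD))^{n/2}$.
\end{theorem}

In \cite[Theorem~6.1]{KR22}, volume doubling is assumed in addition, and the numerator is $\Gamma_x\Gamma_y\Theta^{n/2}$ with the error terms $\Gamma_x,\Gamma_y$ described above. In \cite{KR24} it is $\Theta^{n/2}$ times errors depending on $\Deg(x)$ and $\Deg(y)$. In \cite{Ros24} such errors multiply $(1\vee tS^{-2}\arsinh^2(\rho S/t))^{n/2}$. For the normalizing measure and the combinatorial distance, where $\Deg=1$ and $S=1$, this last term is at least a constant times $(1\vee(\Theta\wedge t))^{n/2}$. So we gain a factor $\Theta^{-1/2}$ for the normalized Laplacian as well.

The gain comes from the following estimate, which needs no functional inequality. Without the factor $\Theta_S^{-1/2}$, and with constant one, it is the Davies--Gaffney--Grigor'yan lemma of Bauer, Hua and Yau, \cite{BHY17}.

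\begin{theorem}[Davies--Gaffney--Grigor'yan lemma]\label{thm:DGG}
For non-empty $U_1,U_2\subset X$, $r=\rho(U_1,U_2)$ and $t>0$, the operator norm in $\ell^2(X,m)$ satisfies
\[
\|\one_{U_1}P_t\one_{U_2}\|\le\frac{96\,\e^2}{\sqrt{\Theta_S(r,t)}}\;\e^{-\Lambda t-\zeta_S(r,t)} .
\]
\end{theorem}

For general measures, the characterizations in \cite{KR24,Ros24} involve degree-dependent errors, a local regularity condition and a variable dimension. All three disappear once the diagonal bound is formulated for all times.

\begin{theorem}[Characterization]\label{thm:equiv}
Let $n>0$ and $R_1>k_nS$. The following are equivalent, where the constants are independent of $x$, $R$ and $t$.
\begin{enumerate}[(i)]
\item $FK(n,R)$ holds in all $x\in X$ for all $R\ge R_1$.
\item $V(n,R_1,\infty)$ holds in all $x\in X$, and
\[
p_t(x,x)\le C\,\frac{(1\vee R_1^2/t)^{\frac n2}}{m(B_x(\sqrt t\vee R_1))},\qquad x\in X,\ t>0 .
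\]
\end{enumerate}
\end{theorem}

The next two theorems show that Theorem~\ref{thm:gauss} is optimal.

\begin{theorem}[Optimality of the polynomial term]\label{thm:sharp}
Let $n>2$. There are $c,C_S>0$, depending only on $n$, with the following property. For every integer $N\ge2$, every $t\in[1,N^2]$ and every $D\ge2$ there is a finite graph with $S=1$ and $\Deg\le D$, and there are vertices $x,y$ with $\rho(x,y)=N$, such that $S(n,R)$ holds in $x$ and $y$ with constant $C_S$ for all $R\ge1$, and
\[
p_t(x,y)\ge c\,\frac{\Theta^{-\frac12}(\Theta\wedge tD)^{\frac n2}}{\sqrt{m(B_x(\sqrt t))\,m(B_y(\sqrt t))}}\;\e^{-\zeta_1(N,t)},\qquad\Theta=\Theta_1(N,t).
\]
For $t\ge N$ the graph carries the normalizing measure and the combinatorial distance.
\end{theorem}

\begin{theorem}[Optimality of the radius]\label{thm:radius}
Let $n,t>0$ and $0<R\le k_n$. There is a sequence of finite graphs with $S=1$, each with a vertex $x$ in which $FK(n,R)$ holds with one fixed constant, along which $m(B_x(R))\,p_t(x,x)\to\infty$.
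\end{theorem}

The smallest radius allowed in \cite[Theorem~6.1]{KR22} is $72S$, which exceeds $k_nS$ unless $n\ge284$. For radii in $(S,k_nS]$, where an error term is unavoidable, Theorem~\ref{thm:main} gives its optimal power.

\subsection{Strategy and discussion of the proof}

The errors in \cite{KR22,KR24,Ros24} have a common origin. The Moser and De Giorgi schemes use infinitely many shrinking balls, and on a graph each step costs one jump size, so the iteration has to be stopped early. We run a complete De Giorgi iteration with a \emph{fixed} cut-off function $\phi$. If $u$ is a subsolution, then $\phi^2u$ satisfies an energy inequality with a source term that is as integrable as $u$. A level set argument in the spirit of Stampacchia, \cite{Sta65}, and Grigor'yan, \cite{Gri94}, then improves the reciprocal of the integrability exponent by $2/n$ at the cost of one jump size. This is done in Section~\ref{sec:DG}. After $k_n$ such steps we arrive from $\ell^2$ at $\ell^\infty$, which gives the mean value inequality of Section~\ref{sec:MV}. Mean value inequalities for jump forms of finite range also appear in \cite{CKW19}, under hypotheses on all scales and pointwise bounds on the jump kernel.

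Sikora's argument uses finite propagation speed of the wave equation, which fails on graphs. For the normalized Laplacian, Carne's formula, \cite{Car85}, is a substitute, but it is tied to the combinatorial distance. In Section~\ref{sec:davies} we instead refine Davies' method, \cite{Dav87,Dav93}, in the form used in \cite{BHY17,KR22}. We flatten the exponential weight slightly near the two vertices. This costs a constant factor and makes the conjugated semigroup strictly dissipative there. A smoothing estimate in the sense of Kato, \cite{Kat66}, and a bound for complex times then gain $\Theta^{-1/4}$ at each vertex. For a different use of complex times in Gaussian bounds see \cite{CS08}.

The two ingredients are combined in Section~\ref{sec:main}. The examples are constructed in Section~\ref{sec:opt}.

\section{De Giorgi iteration with a fixed cut-off}\label{sec:DG}

Let $I$ be a compact interval and $U\subset X$. A \emph{subsolution on $I\times U$} is a function $u\colon I\times X\to[0,\infty)$ which is continuously differentiable in time and satisfies $(\partial_t+\Delta)u\le0$ on $I\times U$. For $\omega\colon X\to\RR$ put
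\[
h_\omega(y)=\frac1{m(y)}\sum_zb(y,z)\big(\cosh(\nabla_{yz}\omega)-1\big),\qquad h(\omega)=\sup_Xh_\omega .
\]

\subsection{Energy inequalities for subsolutions}

The cut-off is placed inside the truncation. The following pointwise estimate controls the resulting error.

\begin{lemma}\label{lem:pointwise}
Let $u,\eta\colon X\to[0,\infty)$ and $l\ge0$. Put $v=\eta^2u$, $w=(v-l)_+$ and $\hat v=v\one_{\{v>l\}}$. Then, for $y,z\in X$ and $\nabla=\nabla_{yz}$,
\[
\nabla u\,\nabla(\eta^2w)\ge\frac12(\nabla w)^2-4(\nabla\eta)^2\big(u(y)+u(z)\big)\big(\hat v(y)+\hat v(z)\big).
\]
\end{lemma}

\begin{proof}
We write arguments as subscripts. By symmetry let $\eta_y\ge\eta_z$. We may assume $\eta_y>0$, since otherwise both sides vanish. Put $s=1-\eta_z^2/\eta_y^2$. Then $0\le s\eta_y\le2\nabla\eta$ and $\eta_y^2u_z=v_z+s\eta_y^2u_z$. Expanding the products gives
\begin{align*}
\nabla v\nabla w-\nabla u\,\nabla(\eta^2w)&=(\eta_y^2-\eta_z^2)(u_zw_y-u_yw_z)\\
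&=s(v_zw_y-v_yw_z)+s^2\eta_y^2u_zw_y .
\end{align*}
We claim that $v_zw_y-v_yw_z\le\hat v_y|\nabla w|$. If $v_y\le l$, the left-hand side is non-positive. If $l<v_y\le v_z$, it equals $l(v_y-v_z)\le0$. If $v_y>l\vee v_z$, it is at most $v_y(w_y-w_z)$. This proves the claim. Since $\hat v_y^2=\eta_y^2u_y\hat v_y$ and $w_y\le\hat v_y$, Young's inequality yields
\[
\nabla v\nabla w-\nabla u\,\nabla(\eta^2w)\le\frac12(\nabla w)^2+s^2\eta_y^2\Big(\frac{u_y}2+u_z\Big)\hat v_y .
\]
The lemma follows from $\nabla v\nabla w\ge(\nabla w)^2$.
\end{proof}

For the rest of this section fix $x\in X$, $r\ge0$, $\delta>0$, a function $\omega$, and numbers
\[
\mu\ge h(\omega)\vee\delta^{-2},\qquad T\ge T_0+1/\mu .
\]
Let $B'=B(r+\delta+S)$ and let $u$ be a subsolution on $[T_0,T]\times B'$. Define
\[
\phi=\Big(1-\frac{(\rho(x,\cdot)-r)_+}{\delta}\Big)_+,\qquad\chi(t)=1-\e^{-\mu(t-T_0)},
\]
\[
g_t=\one_{B'}\e^\omega u_t,\qquad v_t=\chi(t)\phi^2g_t .
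\]

\begin{lemma}\label{lem:energy}
Let $l\ge0$, $w_t=(v_t-l)_+$ and $\hat v_t=v_t\one_{\{v_t>l\}}$. For all $t\in[T_0,T]$ and $\tau\ge0$,
\[
\frac{\drm}{\drm t}\|w_t\|_2^2+\cE(w_t)+\mu\|w_t\|_2^2\le100\mu\Big(\|g_t\one_{\{g_t>\tau\}}\|_2\|\hat v_t\|_2+\tau\|\hat v_t\|_1\Big).
\]
\end{lemma}

\begin{proof}
We omit $t$ and put $\eta=\phi\e^{\omega/2}$, so that $v=\eta^2\chi u$. Since $(\e^{a/2}-1)^2\le2(\cosh a-1)$ for all $a\in\RR$,
\begin{align*}
(\nabla_{yz}\eta)^2\e^{-\omega(z)}&=\big(\nabla_{yz}\phi+\phi(y)(\e^{\nabla_{yz}\omega/2}-1)\big)^2\\
&\le2(\nabla_{yz}\phi)^2+4\big(\cosh(\nabla_{yz}\omega)-1\big)=:c(y,z).
\end{align*}
The function $c$ is symmetric. As $\rho$ is intrinsic and $|\nabla_{yz}\phi|\le\rho(y,z)/\delta$,
\begin{equation}\label{eq:marginal}
\sum_zb(y,z)c(y,z)\le6\mu\,m(y).
\end{equation}
If $b(y,z)>0$ and $\nabla_{yz}\eta\ne0$, then $y,z\in B'$. Hence $(\nabla_{yz}\eta)^2(u(y)+u(z))\le c(y,z)(g(y)+g(z))$ on every edge.

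The subsolution property, $\chi'\le\mu$ and Green's formula give
\[
\frac{\drm}{\drm t}\|w\|_2^2\le2\mu\sum_Xm\,g\hat v-\sum_{y,z}b(y,z)\nabla_{yz}(\chi u)\nabla_{yz}(\eta^2w).
\]
We apply Lemma~\ref{lem:pointwise} to $\chi u$ and use $w^2\le g\hat v$. The left-hand side of the assertion is then at most
\[
Q(g,\hat v):=3\mu\sum_Xm\,g\hat v+4\sum_{y,z}b(y,z)c(y,z)\big(g(y)+g(z)\big)\big(\hat v(y)+\hat v(z)\big).
\]
By \eqref{eq:marginal} and H\"older's inequality for the measure $bc$, the bilinear form $Q(f_1,f_2)$ is bounded by $99\mu\|f_1\|_2\|f_2\|_2$ and by $99\mu\|f_1\|_\infty\|f_2\|_1$. It remains to split $g=g\one_{\{g>\tau\}}+g\one_{\{g\le\tau\}}$.
\end{proof}

\subsection{The iteration step}

For $\alpha\in[0,1/2]$ we use the norm of weak $\ell^{1/\alpha}$ type
\[
[f]_\alpha=\sup_Um(U)^{\alpha-\frac12}\|\one_Uf\|_2,
\]
where $U$ runs through the finite non-empty subsets of $X$. We have $[f]_{1/2}=\|f\|_2$, $[f]_0=\|f\|_\infty$ and $|f(x)|\le m(x)^{-\alpha}[f]_\alpha$.

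\begin{proposition}\label{prop:step}
In the above setting, assume that all $w$ supported in $B(r+\delta)$ satisfy
\begin{equation}\label{eq:FKnorm}
\mu\|w\|_2^2\le m(\supp w)^{\frac2n}\big(\cE(w)+\mu\|w\|_2^2\big).
\end{equation}
Let $0\le\alpha'<\alpha\le1/2$ and $\alpha-\alpha'\le2/n$, the last inequality being strict if $\alpha'=0$. Then there is $C=C(n,\alpha,\alpha')$ with
\[
\sup_{t\in[T_0+1/\mu,T]}[\one_{B(r)}\e^\omega u_t]_{\alpha'}\le C\sup_{t\in[T_0,T]}[\one_{B(r+\delta+S)}\e^\omega u_t]_\alpha .
\]
\end{proposition}

\begin{proof}
By homogeneity assume $\sup_t[g_t]_\alpha=1$. Since $\chi\ge1/2$ on $[T_0+1/\mu,T]$, it suffices to bound $[v_t]_{\alpha'}$. Testing with $U=\{g_t>\tau\}$ shows for $\tau>0$ that
\begin{equation}\label{eq:weak}
m(\{g_t>\tau\})\le\tau^{-1/\alpha},\qquad\|g_t\one_{\{g_t>\tau\}}\|_2\le(\tau^{-1/\alpha})^{\frac12-\alpha}.
\end{equation}
For $l\ge1$ put
\[
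a(l)=\sup_{t\in[T_0,T]}m(\{v_t>l\}),\qquad E(l)=\max_{t\in[T_0,T]}\|(v_t-l)_+\|_2^2 .
\]
As $v\le g$, we have $a(l)\le1$.

Suppose $a=a(l)>0$. Since $v_{T_0}=0$, the maximum $E=E(l)$ is attained at some $t>T_0$. There the time derivative in Lemma~\ref{lem:energy} is non-negative. We use that lemma with $\tau=a^{-\alpha}$, together with \eqref{eq:FKnorm}, \eqref{eq:weak} and
\[
\|\hat v_t\|_1\le\sqrt a\,\|\hat v_t\|_2,\qquad\|\hat v_t\|_2\le\sqrt E+l\sqrt a .
\]
With $\beta=2/n-\alpha$ this gives $E\le200\,a^{\beta+1/2}(\sqrt E+l\sqrt a)$. By the inequalities of Young and Chebyshev we obtain, with $K=4\cdot10^4$,
\begin{equation}\label{eq:rec}
(l'-l)^2a(l')\le E(l)\le Ka(l)\big(a(l)^{2\beta}+l\,a(l)^\beta\big),\qquad l'>l .
\end{equation}
If $a(l)=0$, then $a(l')=0$, and the inductive steps below are trivial.

\medskip\noindent\textbf{First case: $\alpha'=0$.} Here $\beta>0$. Let $L=12\cdot4^{1/\beta}K$ and $l_j=(2-2^{-j})L$. By \eqref{eq:rec},
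\[
a(l_{j+1})\le4^{-1/\beta}4^ja(l_j)^{1+\beta}.
\]
Induction gives $a(l_j)\le4^{-j/\beta}$. Hence $a(2L)=0$, that is, $v\le2L$.

\medskip\noindent\textbf{Second case: $\alpha'>0$.} Here $\beta\ge-\alpha'$. Let $L=2^{1+1/\alpha'}K$ and $l_j=2^jL$. By \eqref{eq:rec} and $a\le1$,
\[
a(l_{j+1})\le K\big(l_j^{-2}a(l_j)^{1-2\alpha'}+l_j^{-1}a(l_j)^{1-\alpha'}\big).
\]
Induction gives $a(l_j)\le2^{-j/\alpha'}$. Let $U$ be finite and non-empty. If $m(U)>1$, then $\|\one_Uv_t\|_2^2\le m(U)^{1-2\alpha}\le m(U)^{1-2\alpha'}$. Otherwise choose $j\ge0$ with $2^{-(j+1)/\alpha'}<m(U)\le2^{-j/\alpha'}$. As $1/\alpha'>2$,
\[
\|\one_Uv_t\|_2^2\le l_j^2m(U)+\sum_{i\ge j}l_{i+1}^2a(l_i)\le C2^{-j(1/\alpha'-2)}\le C'm(U)^{1-2\alpha'}.\qedhere
\]
\end{proof}

\section{$\ell^2$-mean value inequality for subsolutions}\label{sec:MV}

We call $(k,\theta)\in\{1,2,\dots\}\times[0,n/4)$ \emph{$n$-admissible} if
\[
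k+\theta\ge n/4,\quad\text{with strict inequality if }\theta=0 .
\]
Here $k$ is the number of iteration steps and $\theta$ is the exponent of the error. The main case is $(k_n,0)$, where there is no error. We set
\[
M_x(R)=\left(\frac{m(B_x(R))}{m(x)}\right)^{\frac2n}.
\]
If $R\ge S$, then $FK(n,R)$ applied to $\one_{\{x\}}$ gives the local regularity property of \cite{KR24},
\begin{equation}\label{eq:L}
M_x(R)\le C_F\big(1+R^2\Deg(x)\big).
\end{equation}

\begin{theorem}\label{thm:MV}
Let $(k,\theta)$ be $n$-admissible, $\varepsilon>0$ and $(1+\varepsilon)kS\le r\le R$. Assume $FK(n,R)$ in $x$. Let $\omega\colon X\to\RR$ and $\mu\ge h(\omega)\vee r^{-2}$. Then every subsolution $u$ on $[T-1/\mu,T]\times B(r)$ satisfies
\[
(\e^\omega u_T)(x)^2\le C\,\frac{(R^2\mu)^{\frac n2-2\theta}M_x(R)^{2\theta}}{m(B(R))}\sup_{t\in[T-1/\mu,T]}\|\one_{B(r)}\e^\omega u_t\|_2^2,
\]
where $C=C(n,k,\theta,\varepsilon,C_F)$.
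\end{theorem}

\begin{proof}
Let $\delta=r/k-S$ and $\nu=k^2(1+1/\varepsilon)^2\mu$. Since $k\delta\ge\varepsilon r/(1+\varepsilon)$, we have $\nu\ge h(\omega)\vee\delta^{-2}\vee R^{-2}$. Moreover, $k/\nu\le1/\mu$.

Multiplying $b$ and $m$ by the same constant affects neither the hypotheses nor the conclusion. So we may assume $m(B(R))=(C_FR^2\nu)^{n/2}$. Then $FK(n,R)$ implies \eqref{eq:FKnorm}, with $\nu$ in place of $\mu$, for all $w$ supported in $B(r-S)$. For $j=0,\dots,k$ put
\[
r_j=(k-j)(S+\delta),\qquad T_j=T-\frac{k-j}\nu,\qquad\alpha_j=\frac12-\frac jk\Big(\frac12-\frac{2\theta}n\Big).
\]
By admissibility, $0<\alpha_j-\alpha_{j+1}\le2/n$, and the second inequality is strict if $\alpha_k=0$. Proposition~\ref{prop:step} gives
\[
\sup_{t\in[T_{j+1},T]}[\one_{B(r_{j+1})}\e^\omega u_t]_{\alpha_{j+1}}\le C\sup_{t\in[T_j,T]}[\one_{B(r_j)}\e^\omega u_t]_{\alpha_j},\qquad0\le j<k .
\]
As $r_0=r$, $\alpha_0=1/2$ and $\alpha_k=2\theta/n$, we arrive at
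\[
(\e^\omega u_T)(x)^2\le C\,m(x)^{-\frac{4\theta}n}\sup_{t\in[T_0,T]}\|\one_{B(r)}\e^\omega u_t\|_2^2 .
\]
By our normalization, $m(x)^{-4\theta/n}=(C_FR^2\nu)^{n/2-2\theta}M_x(R)^{2\theta}/m(B(R))$.
\end{proof}

In particular, volume doubling holds without the corrections of \cite{KR24,Ros24,Ros26}.

\begin{corollary}\label{cor:doubling}
Let $(1+\varepsilon)k_nS\le r\le R$ and assume $FK(n,R)$ in $x$. There is $C=C(n,\varepsilon,C_F)$ with
\[
m(B(R))\le C(R/r)^nm(B(r))\qquad\text{and}\qquad\Lambda R^2\le C .
\]
\end{corollary}

\begin{proof}
The first estimate is Theorem~\ref{thm:MV} for $(k_n,0)$, $u=1$, $\omega=0$ and $\mu=r^{-2}$. For the second, let $r'=R(1+\varepsilon/2)/(1+\varepsilon)$ and $\phi=1\wedge\big((R-\rho(x,\cdot))_+/(R-r')\big)$. Every edge contributing to $\cE(\phi)$ has an endpoint in $B(R)$. Hence
\[
\Lambda\,m(B(r'))\le\cE(\phi)\le\frac{m(B(R))}{(R-r')^2}.
\]
Now apply the first estimate with $r'$ and $\varepsilon/2$.
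\end{proof}

\section{Davies' method with a flattened weight}\label{sec:davies}

In this section $\ell^2(X,m)$ is complex and $\|\cdot\|$ is the operator norm. Let $\omega\colon X\to\RR$ be constant outside a finite set and let $\lambda\ge h(\omega)$. The domain $D(\Delta)$ contains the finitely supported functions, so it is invariant under multiplication by $\e^{\pm\omega}$. The operator $H=\e^\omega\Delta\e^{-\omega}+\lambda-\Lambda$ on $D(\Delta)$ gives rise to the holomorphic semigroup
\[
T_z^\omega=\e^{-zH}=\e^{(\Lambda-\lambda)z}\,\e^\omega\e^{-z\Delta}\e^{-\omega},\qquad\Re z>0 .
\]
For $t>0$ the adjoint of $T_t^\omega$ is $T_t^{-\omega}$. The first estimate below is the integrated maximum principle, cf.~\cite{BHY17}. The second is the source of the improved exponent.

\begin{proposition}\label{prop:smoothing}
Let $W=\lambda-h_\omega$. For all $t>0$,
\[
\|T_t^\omega\|\le1\qquad\text{and}\qquad\|\sqrt W\,T_t^\omega\|^2\le\frac{4\sqrt{1\vee\lambda t}}t .
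\]
\end{proposition}

\begin{proof}
We first locate the numerical range of $H$. For $f\in D(\Delta)$,
\[
\langle Hf,f\rangle=\cE(f)+(\lambda-\Lambda)\|f\|_2^2-\sum_{x,y}b(x,y)(\e^{\nabla_{xy}\omega}-1)f(y)\overline{f(x)},
\]
where the last sum has finitely many non-zero terms. Put
\[
j(x,y)=|f(x)f(y)|-\Re\big(f(y)\overline{f(x)}\big)\ge0,\qquad J=\sum_{x,y}b(x,y)\cosh(\nabla_{xy}\omega)j(x,y).
\]
We have $\cE(f)=\cE(|f|)+\sum_{x,y}b(x,y)j(x,y)$ and $\cE(|f|)\ge\Lambda\|f\|_2^2$. Moreover,
\begin{equation}\label{eq:cosh}
\sum_{x,y}b(x,y)\big(\cosh(\nabla_{xy}\omega)-1\big)|f(x)f(y)|\le\sum_Xm\,h_\omega|f|^2\le\lambda\|f\|_2^2 .
\end{equation}
Symmetrizing in $x$ and $y$, we obtain
\begin{equation}\label{eq:Re}
\Re\langle Hf,f\rangle\ge J+\|\sqrt Wf\|_2^2 .
\end{equation}
Next, $|\Im(f(y)\overline{f(x)})|^2\le2|f(x)f(y)|\,j(x,y)$ and $\sinh^2/\cosh\le2(\cosh-1)$. The Cauchy--Schwarz inequality and \eqref{eq:cosh} give
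\[
|\Im\langle Hf,f\rangle|=\Big|\sum_{x,y}b(x,y)\sinh(\nabla_{xy}\omega)\Im\big(f(y)\overline{f(x)}\big)\Big|\le2\sqrt{\lambda J}\,\|f\|_2 .
\]
Thus, for $\Re z>0$,
\[
\Re\big(z\langle Hf,f\rangle\big)\ge J\Re z-2|\Im z|\sqrt{\lambda J}\,\|f\|_2\ge-\lambda\frac{(\Im z)^2}{\Re z}\|f\|_2^2 .
\]

Write $T_z=T_z^\omega$. Differentiating $s\mapsto\|T_{sz}f\|_2^2$ shows $\|T_z\|\le\exp(\lambda(\Im z)^2/\Re z)$. This contains the first assertion. On the circle of radius $t/(2\sqrt{1\vee\lambda t})$ about $t$ the bound is at most $\e^{1/2}<2$. Cauchy's estimate yields
\begin{equation}\label{eq:cauchy}
\|HT_t\|\le\frac{4\sqrt{1\vee\lambda t}}t .
\end{equation}

By \eqref{eq:Re} we have $\frac{\drm}{\drm s}\|T_sg\|_2^2\le-2\|\sqrt WT_sg\|_2^2$ for $g\in\ell^2(X,m)$ and $s>0$. Therefore
\[
\int_0^\infty\|\sqrt WT_sg\|_2^2\,\drm s\le\frac12\|g\|_2^2 .
\]
For $f\in\ell^2(X,m)$, the function $G(s)=\|\sqrt WT_sT_tf\|_2^2$ is thus integrable on $[0,\infty)$. So its lower limit at infinity is zero, and
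\[
G(0)\le\int_0^\infty|G'|\le2\int_0^\infty\|\sqrt WT_sT_tf\|_2\|\sqrt WT_sHT_tf\|_2\,\drm s\le\|T_tf\|_2\|HT_tf\|_2 .
\]
Together with \eqref{eq:cauchy} this is the second assertion.
\end{proof}

We now construct a weight for which $W$ is comparable to $\lambda$ near two given sets.

\begin{lemma}\label{lem:weight}
Let $U\subset X$ be finite and non-empty, $r\ge0$ and $t>0$. Put $U'=\{z\colon\rho(U,z)\ge r\}$ and $\Theta=\Theta_S(r,t)$. There are $\lambda\in[0,\Theta/t]$ and $\omega,\xi\colon X\to[0,\infty)$ such that
\begin{enumerate}[(a)]
\item $\xi=0$ on $U\cup U'$, $\omega=0$ on $U$, and $\omega$ equals a constant $\omega_0\ge\zeta_S(r,t)+\lambda t-2$ on $U'$;
\item $h(\pm\omega)\le\lambda$ and $h(\pm\omega-\xi)\le5\lambda$;
\item $\|\e^{-\xi}T_s^{\pm\omega}\|^2\le96\,\Theta^{-1/2}$ for $s\in[t/4,t/2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r=0$ take $\lambda=0$ and $\omega=\xi=0$. Let $r>0$ and $F(a)=S^{-2}(\cosh(aS)-1)$. The function $s\mapsto(\cosh(as)-1)/s^2$ is non-decreasing on $(0,\infty)$, and $\rho$ is intrinsic. Hence, for any $f\colon X\to\RR$ and $y\in X$,
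\begin{equation}\label{eq:lip}
h_f(y)\le F(a)\quad\text{if }|\nabla_{yz}f|\le a\rho(y,z)\text{ for all neighbors }z\text{ of }y .
\end{equation}
Since $(\ln F)'(a)=S\coth(aS/2)$, we have for $a>0$
\begin{equation}\label{eq:logder}
S\vee\frac2a\le(\ln F)'(a)\le S+\frac2a .
\end{equation}
Put
\[
\kappa=\frac1S\arsinh\Big(\frac{rS}t\Big),\qquad\lambda=F(\kappa),\qquad\gamma=\kappa\wedge\frac1S .
\]
Then $\Theta=1\vee\lambda t$ and $\zeta_S(r,t)=\kappa r-\lambda t$. With $\psi=\rho(U,\cdot)\wedge r$ and $d=\psi\wedge(r-\psi)$ define
\[
\omega(y)=\int_0^{\psi(y)}\Big(\kappa-\gamma\,\e^{-\gamma(s\wedge(r-s))}\Big)\drm s,\qquad\xi=\frac\gamma2d .
\]
The subtracted term has integral at most $2$ over $[0,r]$, which gives (a). Note that $X\setminus U'$ is finite.

The integrand lies in $[0,\kappa]$. So $\omega$ is $\kappa$-Lipschitz and $\pm\omega-\xi$ is $(\kappa+\gamma/2)$-Lipschitz. By \eqref{eq:logder} we have $(\ln F)'\le3/\gamma$ on $[\kappa,\infty)$, and therefore $F(\kappa+\gamma/2)\le\e^{3/2}\lambda\le5\lambda$. Now (b) follows from \eqref{eq:lip}.

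For (c), fix $y$ and let $\sigma=\e^{-1-\gamma d(y)}$. If $z$ is a neighbor of $y$ and $s$ lies between $\psi(y)$ and $\psi(z)$, then $s\wedge(r-s)\le d(y)+S$. Thus the integrand at $s$ is at most $\kappa-\gamma\sigma$. By \eqref{eq:logder} we have $(\ln F)'\ge1/\gamma$ on $(0,\kappa]$. So \eqref{eq:lip} gives $h_{\pm\omega}(y)\le F(\kappa-\gamma\sigma)\le\e^{-\sigma}\lambda$, and
\[
W(y)=\lambda-h_{\pm\omega}(y)\ge\frac{\lambda\sigma}2\ge\frac\lambda6\,\e^{-2\xi(y)} .
\]
If $\lambda t\le1$, then (c) follows from $\|T_s^{\pm\omega}\|\le1$. Otherwise Proposition~\ref{prop:smoothing} yields
\[
\|\e^{-\xi}T_s^{\pm\omega}\|^2\le\frac6\lambda\cdot\frac{4\sqrt{\lambda t}}{t/4}=\frac{96}{\sqrt{\lambda t}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DGG}]
Let $U\subset U_1$ be finite and non-empty. Apply Lemma~\ref{lem:weight} with $r=\rho(U_1,U_2)$. Then $U_2\subset U'$ and
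\[
\one_UP_t\one_{U'}=\e^{(\lambda-\Lambda)t-\omega_0}\big(\one_UT_{t/2}^{-\omega}\big)\big(\one_{U'}T_{t/2}^\omega\big)^* .
\]
By (a) and (c), the norm of this operator satisfies the asserted bound. Finally, let $U$ exhaust $U_1$.
\end{proof}

\section{Main result: Gaussian upper bounds}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$. For $i=1,2$ let $x_i\in X$ and $n_i>0$, let $(k_i,\theta_i)$ be $n_i$-admissible, and let $r_i\ge(1+\varepsilon)k_iS$. Assume that $FK(n_i,r_i)$ holds in $x_i$ with constant $C_F$. For $t>0$ put
\[
\Theta=\Theta_S(\rho(x_1,x_2),t),\qquad A_i=1\vee r_i^2\Big(\frac\Theta t\vee\Lambda\Big),\qquad M_i=\left(\frac{m(B_{x_i}(r_i))}{m(x_i)}\right)^{\frac2{n_i}}.
\]
Then
\[
p_t(x_1,x_2)\le C\,\frac{\e^{-\Lambda t-\zeta_S(\rho(x_1,x_2),t)}}{\sqrt\Theta}\prod_{i=1}^2\frac{(A_i\wedge M_i)^{\frac{n_i}4-\theta_i}M_i^{\theta_i}}{\sqrt{m(B_{x_i}(r_i))}},
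\]
where $C$ depends only on $\varepsilon$, $C_F$ and the numbers $n_i,k_i,\theta_i$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:weight} with $U=\{x_1\}$ and $r=\rho(x_1,x_2)$. Put $\omega_1=-\omega$, $\omega_2=\omega$ and
\begin{align*}
N_i&=\sup\big\{T_{t/2}^{\omega_i}f(x_i)\colon f\ge0,\ \|f\|_2=1\big\}\\
&=\e^{(\Lambda-\lambda)t/2+\omega_i(x_i)}\,\|\e^{-\omega_i}p_{t/2}(x_i,\cdot)\|_2 .
\end{align*}
The semigroup property, the Cauchy--Schwarz inequality and (a) give
\begin{equation}\label{eq:split}
p_t(x_1,x_2)\le\e^{(\lambda-\Lambda)t-\omega_0}N_1N_2\le\e^{2-\Lambda t-\zeta_S(r,t)}N_1N_2 .
\end{equation}
We bound $N_i$ in two ways. First, since $\xi(x_i)=0$, part (c) gives
\begin{equation}\label{eq:N1}
N_i^2\le\frac{96}{\sqrt\Theta\,m(x_i)}=\frac{96\,M_i^{n_i/2}}{\sqrt\Theta\,m(B_{x_i}(r_i))}.
\end{equation}

Second, let $f\ge0$ with $\|f\|_2=1$. The function $u_s=P_s(\e^{-\omega_i}f)$ is a non-negative solution of the heat equation, and
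\[
\e^{\omega_i-\xi}u_s=\e^{(\lambda-\Lambda)s}\,\e^{-\xi}T_s^{\omega_i}f .
\]
Let $\mu=5A_i/r_i^2$. Then $\mu\ge r_i^{-2}$, and $\mu\ge5\Theta/t\ge5\lambda\ge h(\omega_i-\xi)$ by (b). The interval $I=[t/2-1/\mu,t/2]$ is contained in $[t/4,t/2]$. For $s\in I$ we have $(\lambda-\Lambda)(s-t/2)\le\Lambda/\mu\le1$. We apply Theorem~\ref{thm:MV} with the weight $\omega_i-\xi$, with $T=t/2$, and with both radii equal to $r_i$. Together with (c) this yields
\begin{equation}\label{eq:N2}
N_i^2\le C\,\frac{A_i^{n_i/2-2\theta_i}M_i^{2\theta_i}}{\sqrt\Theta\,m(B_{x_i}(r_i))}.
\end{equation}
Inserting the minimum of \eqref{eq:N1} and \eqref{eq:N2} into \eqref{eq:split} finishes the proof.
\end{proof}

We now derive Theorems~\ref{thm:gauss} and~\ref{thm:equiv}.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Use Theorem~\ref{thm:main} with the pair $(k_n,0)$ and $r_1=r_2=\sqrt t\wedge R_2$. We have $r_i^2\le t$, and $\Lambda r_i^2\le C$ by Corollary~\ref{cor:doubling}. Hence $A_i\le C\Theta$. By \eqref{eq:L}, $M_i\le C(1\vee tD)$.
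\end{proof}

\begin{remark}
Suppose that, in addition, $V(d,R_1,R_2)$ holds in $x$ and $y$, and that $t/\Theta\ge R_1^2$. The choice $r_i=\sqrt{t/\Theta}\wedge R_2$ gives $A_i\le C$. In this range Theorem~\ref{thm:gauss} therefore holds with the numerator $C_D\Theta^{(d-1)/2}$, which is better if $d<n$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Assume (i). Then (ii) follows from Corollary~\ref{cor:doubling} and Theorem~\ref{thm:main} with the pair $(k_n,0)$ and $r_1=r_2=\sqrt t\vee R_1$.

The converse is the classical argument, cf.~\cite{Gri94}. Let $R\ge R_1$, $z\in B_x(R)$, $t\le R^2$ and $r=\sqrt t\vee R_1$. Since $B_x(R)\subset B_z(2R)$, (ii) gives
\[
p_t(z,z)\le C\frac{(r^2/t)^{n/2}}{m(B_z(r))}\le C'\frac{(R^2/t)^{n/2}}{m(B_x(R))}.
\]
As $p_t(z,z')^2\le p_t(z,z)p_t(z',z')$, the same bound holds for $p_t$ on $B_x(R)\times B_x(R)$. Let $u$ be supported in $B_x(R)$ with $\|u\|_2=1$, and choose $t=(\cE(u)+R^{-2})^{-1}$. Jensen's inequality for the spectral measure and $\|u\|_1^2\le m(\supp u)$ yield
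\[
\e^{-1}\le\e^{-t\cE(u)}\le\langle P_tu,u\rangle\le C'\big(R^2\cE(u)+1\big)^{\frac n2}\frac{m(\supp u)}{m(B_x(R))}.
\]
This is $FK(n,R)$.
\end{proof}

\section{Optimality}\label{sec:opt}

The graphs in this section are finite, so $\Lambda=0$. Some of them have edges of length zero, as the definition of an intrinsic metric permits. We denote by $(Y_s)$ the Markov chain with jump rates $b(y,z)/m(y)$, so that $\mathbb P_x(Y_s=y)=m(y)p_s(x,y)$. Unless stated otherwise, $c,C>0$ and the constants implicit in $\asymp$ depend only on $n$.

\subsection{The polynomial term}

Let $g_t(j)=\e^{-t}I_{|j|}(t)$ be the transition function of the simple random walk on $\ZZ$ with jump rate one, where $I_j$ is the modified Bessel function. In this normalization, Pang's estimate \cite[Theorem~3.5]{Pan93} states that, with absolute constants,
\begin{equation}\label{eq:pang}
g_t(N)\asymp(t\vee N)^{-\frac12}\e^{-\zeta_1(N,t)},\qquad N\ge1,\ t>0 .
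\end{equation}

\begin{lemma}\label{lem:bridge}
Condition this walk to go from $0$ to $N\ge2$ in time $t$, and fix a residue class modulo $N$. The expected time spent in the class is at most $3t/N$. The expected number of jumps starting in the class is at most $3(1+t/N)$.
\end{lemma}

\begin{proof}
For $K\in\{N-1,N,N+1\}$ let $F_K(j)=\int_0^tg_s(j)g_{t-s}(K-j)\,\drm s$. The expected time at $j$ and the expected number of jumps from $j$ are
\[
\frac{F_N(j)}{g_t(N)}\qquad\text{and}\qquad\frac{F_{N-1}(j)+F_{N+1}(j)}{2g_t(N)}.
\]
For $\kappa>0$, the Laplace transform of $t\mapsto g_t(j)$ at $\cosh\kappa-1$ is $\e^{-\kappa|j|}/\sinh\kappa$. So that of $F_K(j)$ is $\e^{-\kappa a}/\sinh^2\kappa$, where $a=|j|+|K-j|$. Hence $F_K(j)$ depends on $j$ only through $a$, and it decreases by $2g_t(a+1)$ when $a$ increases by $2$. Thus $F_K$ is constant on $\{0,\dots,N-1\}$ and non-increasing as $j$ moves away from this block.

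Divide $\ZZ$ into translates of this block by multiples of $N$. A value of $F_K$ in the central block equals the average over that block. Any other value is at most the average over the adjacent block towards the center. In the sum over a residue class, each block is used at most three times. Since $\sum_jF_K(j)=tg_t(K)$, this sum is at most $3tg_t(K)/N$. The first claim follows. For the second, the relations $I_{N-1}-I_{N+1}=(2N/t)I_N$ and $I_{N+1}\le I_N$ give
\[
\frac t2\big(g_t(N-1)+g_t(N+1)\big)\le(N+t)g_t(N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{The graph.} We start from a discrete version of the radial part of a sphere. For $j\in\ZZ$ put
\[
\ell=1\vee\frac tN,\qquad d_j=\operatorname{dist}(j,N\ZZ),\qquad\varphi_j=(\ell+d_j)^{\frac{n-1}2}.
\]
Equip the cycle $Z=\ZZ/2N\ZZ$ with the weights $b(j,j+1)=\varphi_j\varphi_{j+1}$, the normalizing measure $m_j=\varphi_j(\varphi_{j-1}+\varphi_{j+1})\asymp\varphi_j^2$, and the combinatorial distance. If $t\ge N$, this is our graph, and we set $x=0$, $y=N$, $\delta=1$ and $V_j=0$.

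If $t<N$, put
\[
\delta=\Big(D\wedge\frac Nt\Big)^{-\frac n2},\qquad V_j=\frac12(\delta m_j)^{-\frac2n}.
\]
Add a copy $Z'=\{j'\colon j\in Z\}$ with weights $\delta b$ and measure $\delta m$. Join $j$ and $j'$ by an edge of weight $\delta m_jV_j$ and length zero. The resulting metric is intrinsic with $S=1$, and $\Deg\le1+D/2\le D$. We set $x=0'$ and $y=N'$.

\medskip\noindent\emph{The Sobolev inequality.} By symmetry and Remark~\ref{rem:SFK} it suffices to prove $FK(n,R)$ in $x$. We do so for all $u$ supported in $B(R)$. We may assume $1\le R\le N$, because $B(N)$ is the whole graph.

Consider first the cycle $Z$ and let $L=\#\supp u$. We claim
\begin{equation}\label{eq:cycle}
\|u\|_2^2\le CL^2\big(\cE(u)+N^{-2}\|u\|_2^2\big).
\end{equation}
This is trivial for $L>N/4$. Otherwise let $j\in\supp u$, where by symmetry $0\le j\le N/2$. The function $u$ vanishes at one of $j+1,\dots,j+L$, and $d\ge d_j/2$ at all these points. The Cauchy--Schwarz inequality gives $m_ju(j)^2\le CL\,\cE(u)$. Summing over $j$ proves \eqref{eq:cycle}.

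Since $d$ takes each value at most four times on $Z$,
\[
m(\supp u)\ge cL(\ell+L)^{n-1},\qquad m(B(R))\asymp R(\ell+R)^{n-1}.
\]
As $L\le3R$, we get $m(\supp u)/m(B(R))\ge c(L/R)^n$. Now \eqref{eq:cycle} implies $FK(n,R)$ on $Z$.

If $t<N$, the copy $Z'$ changes the measure of balls by at most a factor $2$, and $m(B(R))\asymp R^n$. For $j'\in\supp u$ we have $1\le2V_j\,m(\supp u)^{2/n}$. Using $u(j')^2\le2u(j)^2+2(u(j')-u(j))^2$ we obtain
\[
\|u\|_2^2\le3\|\one_Zu\|_2^2+4m(\supp u)^{\frac2n}\cE(u).
\]
We estimate the first term by the inequality on $Z$ and the second by $1\le CR^2m(B(R))^{-2/n}$. This gives $FK(n,R)$.

\medskip\noindent\emph{The lower bound.} Along the cycle containing $x$, the chain jumps from $j$ to $j\pm1$ at rate
\[
\frac{\varphi_{j\pm1}}{2q_j\varphi_j},\qquad\text{where }q_j=\frac{\varphi_{j-1}+\varphi_{j+1}}{2\varphi_j}.
\]
These two rates add up to one. The chain leaves this cycle at rate $V_j$. We keep only the paths which stay on the cycle and whose lift to $\ZZ$ ends in $N$. The quotients of $\varphi$ telescope and $\varphi_0=\varphi_N$. Hence
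\[
m(y)p_t(x,y)\ge g_t(N)\,\mathbb E\exp\Big(-\sum_{j\in\ZZ}(\nu_j\ln q_j+\tau_jV_j)\Big).
\]
Here $\mathbb E$ refers to the conditioned walk of Lemma~\ref{lem:bridge}, $\nu_j$ is its number of jumps from $j$, and $\tau_j$ is the time it spends at $j$.

If $d_j=0$, then $\ln q_j\le C/\ell$. Otherwise one neighbor of $j$ has $d=d_j-1$ and the other has $d\le d_j+1$, so Taylor's formula gives $\ln q_j\le C(\ell+d_j)^{-2}$. Moreover, $V_j\le C(N/t)(1+d_j)^{-2(n-1)/n}$, and $2(n-1)/n>1$. Therefore
\[
\sum_{j=0}^{N-1}(\ln q_j)_+\le\frac C\ell,\qquad\sum_{j=0}^{N-1}V_j\le C\frac Nt .
\]
By Lemma~\ref{lem:bridge} and Jensen's inequality, the expectation above is at least $c$. With \eqref{eq:pang} and $m(y)\asymp\delta\ell^{n-1}$ we obtain
\[
p_t(x,y)\ge\frac{c\,\e^{-\zeta_1(N,t)}}{\delta\,\ell^{n-1}\sqrt{t\vee N}}.
\]
The balls of radius $\sqrt t$ about $x$ and $y$ have measure at least $ct^{n/2}$. So it remains to check
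\[
\frac{(\Theta\wedge tD)^{n/2}}{\sqrt\Theta\;t^{n/2}}\le\frac C{\delta\,\ell^{n-1}\sqrt{t\vee N}}.
\]
For $t\ge N$ we have $\Theta\le N^2/t$, and the left-hand side is at most $\Theta^{(n-1)/2}t^{-n/2}\le\ell^{1-n}t^{-1/2}$. For $t<N$ we have $N/3\le\Theta\le N$, and it is at most $\sqrt3\,\delta^{-1}N^{-1/2}$.
\end{proof}

\subsection{The radius}

The next example is modeled on the fact that $H^{2k}(\RR^n)$ embeds into $L^\infty$ only for $k>n/4$. Theorem~\ref{thm:radius} is the case $k=\lfloor n/4\rfloor$.

\begin{proposition}\label{prop:counter}
Let $n,t>0$, let $0\le k\le n/4$ be an integer, and let $0<R\le k+1$. For every large $N$ there is a finite graph with $S=1$ and a vertex $x$ such that $FK(n,R)$ holds in $x$, $m(B(R))\asymp1$, $M_x(R)\asymp\Deg(x)\asymp4^N$, and
\[
p_t(x,x)\ge c\begin{cases}M_x(R)^{2(n/4-k)}&\text{if }k<n/4,\\N&\text{if }k=n/4.\end{cases}
\]
The constants depend only on $n$, $R$ and $t$.
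\end{proposition}

\begin{proof}
\emph{The graph.} The vertices are the pairs $(i,j)$ with $0\le i\le N$ and $0\le j\le k+1$, and one further vertex $o$. We call $j$ the layer of $(i,j)$. Let $m(i,j)=m_i=2^{-ni}$ and $m(o)=\sum_im_i$. The edges are given by
\begin{align*}
b\big((i-1,j),(i,j)\big)&=4^im_i,&b\big((i,j),(i,j+1)\big)&=m_i/2\qquad\text{for }j<k,\\
b\big((i,k),(i,k+1)\big)&=4^im_i,&b\big((i,k+1),o\big)&=m_i/2 .
\end{align*}
Put $\psi(i,j)=j$ for $j\le k$, $\psi(i,k+1)=k+2^{-N-1}$ and $\psi(o)=k+1+2^{-N-1}$. Then $\rho(y,z)=|\psi(y)-\psi(z)|$ is intrinsic with $S=1$. Let $x=(N,0)$. Every ball about $x$ contains the layer $0$. The claims on $m(B(R))$, $M_x(R)$ and $\Deg(x)$ follow.

\medskip\noindent\emph{The Faber--Krahn inequality.} Let $u\ne0$ be supported in $B(R)^\circ$. Since $o\notin B(R)$, the function $u$ vanishes in $o$ and on the layer $k+1$. Let $i_0$ be the smallest first coordinate occurring in $\supp u$. Then $4^{-i_0}\le m(\supp u)^{2/n}$. So it suffices to show
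\[
\|u\|_2^2\le C4^{-i_0}\big(\cE(u)+\|u\|_2^2\big),
\]
and we may assume $i_0\ge1$. The edges between the layers $k$ and $k+1$ give $\sum_im_iu(i,k)^2\le4^{-i_0}\cE(u)$. For $j<k$ we have $u(i_0-1,j)=0$, and the Cauchy--Schwarz inequality gives
\[
\sum_im_iu(i,j)^2\le\cE(u)\sum_{i\ge i_0}m_i\sum_{l=i_0}^i\frac1{4^lm_l}\le C4^{-i_0}\cE(u).
\]

\medskip\noindent\emph{The lower bound.} Let $s=t/2$ and $U_i=\{(i,k),(i,k+1)\}$. Then
\begin{equation}\label{eq:lower}
p_t(x,x)=\sum_z\frac{\mathbb P_x(Y_s=z)^2}{m(z)}\ge\sum_{i=0}^N\frac{\mathbb P_x(Y_s\in U_i)^2}{2m_i}.
\end{equation}
The chain leaves $U_i$ at rate at most $1/2$. If $k=0$, then $x\in U_N$, and the term $i=N$ gives $p_t(x,x)\ge c2^{nN}$, as claimed.

Let $k\ge1$. In the layer $0$, the first coordinate performs a birth and death chain until an independent exponential time of rate $1/2$. The mean passage time of this birth and death chain from $l$ to $l-1$ is
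\[
\frac1{4^lm_l}\sum_{l'\ge l}m_{l'}\le C4^{-l}.
\]
By Markov's inequality there is $i_1=i_1(n,t)$ such that, for $i_1\le i\le N$, the chain $Y$ reaches $(i,0)$ by time $s/2$ with probability at least $\e^{-s/4}/2$. We enlarge $i_1$ so that $k4^{-i_1}\le s/2$.

For $j<k$ we have $\Deg(i,j)\le6\cdot4^i$. Hence, with probability at least $\e^{-6}4^{-i}/2$, the next jump from $(i,j)$ occurs within time $4^{-i}$ and leads to $(i,j+1)$. Once in $U_i$, the chain stays there up to time $s$ with probability at least $\e^{-s/2}$. The strong Markov property gives $\mathbb P_x(Y_s\in U_i)\ge c4^{-ki}$. So \eqref{eq:lower} yields
\[
p_t(x,x)\ge c\sum_{i=i_1}^N2^{(n-4k)i},
\]
which proves the claim for $N\ge2i_1$.
\end{proof}

\begin{remark}
Let $k\ge1$ and $\theta\in[0,n/4)$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:counter}, the estimate of Theorem~\ref{thm:main} with $n_i=n$, $\theta_i=\theta$ and a given radius in $(kS,(k+1)S]$ holds for all graphs if and only if $(k,\theta)$ is $n$-admissible. In the borderline case $k=n/4$, the error in the diagonal bound is at least of order $\ln M_x(R)$ and is bounded by every positive power of $M_x(R)$. We have not determined its exact order.
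\end{remark}

\end{document}
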